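\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}
\newcommand{\s}{\mathbf{s}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{C})}

\begin{document}

\title{Mutant knots with long common initial length spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ and $L$, we construct $n!$ pairwise incommensurable hyperbolic knot complements with the same volume and the same complex length spectrum up to length $L$. The volume is at most a constant times $n\min\{e^{L/2},\,L+\log n\}$. Thus the spectra of incommensurable knot complements can agree up to a length that is linear in the volume, where the best previous cutoff was logarithmic. For each fixed $L$, the size of our families grows factorially with the volume, and we show that no faster growth is possible.

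The knots in each family differ by mutation. We obtain them by permuting Dehn filling slopes on a link complement that is assembled from rigid pieces along thrice-punctured spheres.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By Mostow--Prasad rigidity, the volume of a hyperbolic $3$-manifold and the lengths of its closed geodesics depend only on its topology. How much of the manifold can be recovered from these numbers? In this paper, we show that very many commensurability classes of knot complements can share both a volume and a long initial segment of the length spectrum.

Our hyperbolic $3$-manifolds are oriented, complete, and of finite volume. The \emph{complex length spectrum up to length $L$} is the multiset of complex lengths $\ell+i\theta$ of the closed geodesics with $\ell\le L$. We allow non-primitive geodesics. By induction on length, this multiset determines the corresponding multiset for primitive geodesics. Two manifolds are \emph{commensurable} if they have a common finite cover. The following question of Reid motivates our work.

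\begin{question}
\label{q:Reid}
Must two hyperbolic $3$-manifolds with the same length spectrum be commensurable?
\end{question}

The answer is yes for arithmetic manifolds \cite{CHLR}, and it appears to be unknown in general. There are two earlier constructions in the negative direction.

Millichap \cite[Theorem 1.5]{Mi2} found $(2n)!/2$ pairwise incommensurable pretzel knot complements with the same volume, comparable to $n$, and the same $2n+1$ shortest complex lengths. These families are large, but the cutoff is only $0.015$.

Futer and Millichap \cite{FM} reached arbitrarily large cutoffs, but only for pairs. They built incommensurable pairs of closed or one-cusped manifolds of volume $v$ whose spectra agree up to a length linear in $v$ \cite[Theorem 1.2]{FM}. For knot complements, their cutoff is $2\log v-O(1)$ \cite[Theorem 1.5]{FM}, because geodesics can take shortcuts through the cusp. These are the strongest results that we know of.

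Our main theorem improves on both constructions. Let $\kappa(n)$ be the least $k\ge1$ with $k!\ge n$, so that $\kappa(n)\sim\log n/\log\log n$.

\begin{thm}
\label{thm:main}
There is a constant $C$ with the following property. For each integer $n\ge2$ and each real $L\ge1$, there exist $n!$ hyperbolic knots that differ by mutation, whose complements:
\begin{itemize}
\item have the same complex length spectrum up to length $L$, which includes at least $ne^L/L$ primitive geodesics,
\item are pairwise incommensurable,
\item have no hidden symmetries and are the only knot complements in their commensurability classes, and
\item have the same volume $v$, where
\[
C^{-1}\le \frac{v}{n\,\min\{e^{L/2},\ L+\kappa(n)\}}\le C .
\]
\end{itemize}
The first three properties can also be achieved by $n!$ pretzel knots with a common volume $v\le Cne^{L/2}$.
\end{thm}

To compare this with earlier work, let $N_K(v,L)$ be the largest number of pairwise incommensurable hyperbolic knot complements that have a common volume at most $v$ and the same complex length spectrum up to length $L$.

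\begin{cor}
\label{cor:growth}
There are constants $c,C'>0$ such that:
\begin{enumerate}
\item for each $L\ge1$ and all sufficiently large $v$,
\[
v^{\,c\,e^{-L/2}\,v}\le N_K(v,L)\le v^{\,C'v};
\]
\item if $v\ge3$ and $\log v\le L\le cv/2$, then $N_K(v,L)\ge\lfloor cv/L\rfloor!$.
\end{enumerate}
\end{cor}

Some comments on these statements:
\begin{itemize}
\item Part (1) extends the factorial growth of \cite{Mi2} from the cutoff $0.015$ to every cutoff. It also shows that $v\log v$ is the true order of $\log N_K(v,L)$ for fixed $L$.
\item At the cutoff $L=2\log v$, where \cite{FM} gives two knots, part (2) gives exponentially many in $v$.
\item Taking $L=cv/n$ in part (2) gives $n!$ knots whose spectra agree up to a length linear in the volume. This is new even for two knots.
\item We do not answer Question \ref{q:Reid}, and we do not compute $C$. The examples in \cite{FM} are also minimal orbifolds in their commensurability classes, which we do not claim for ours.
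\end{itemize}

Filling the knots gives large families of closed manifolds, in place of the pairs in \cite[Theorem 1.2]{FM}.

\begin{thm}
\label{thm:closed}
For each $n\ge2$ and $L\ge1$, there exist $n!$ pairwise incommensurable closed hyperbolic $3$-manifolds that satisfy the first and last items of Theorem \ref{thm:main}.
\end{thm}

The idea is as follows. We arrange $n$ copies of one tangle around an axis, and we label each copy by Dehn fillings performed deep inside it. Permuting the labels does not change the geometry away from them. A geodesic of length at most $L$ that meets a label cannot leave its copy of the tangle, so it does not detect the order of the labels. To obtain a linear cutoff, we place each label behind a long sequence of closed surfaces that the knot does not cross.

Several ingredients come from earlier work. Gluing along thrice-punctured spheres is due to Adams \cite{Ad}, and our permutation argument is a variant of Ruberman's mutation theorem \cite{Ru}. Permuting long fillings of an augmented pretzel link is the method of \cite{Mi1,Mi2}. Using a thick collar to protect geodesics, and using slopes of very different lengths to control covers, are ideas from \cite{FM}. Nested handlebodies with excellent complementary pieces appear in \cite{SS}. The analysis of the cusp in Section \ref{sec:comm} follows the approach of \cite{NR,RW,BBCW}; see \cite{HMW} for related results on highly twisted knots.

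The paper is organized as follows. Section \ref{sec:blocks} describes our link complements and recalls facts about Dehn filling. Section \ref{sec:perm} gives a criterion for a permutation of slopes to preserve volume and initial length spectrum. Section \ref{sec:constr} contains two constructions that meet this criterion. Section \ref{sec:comm} determines the commensurability classes. In Section \ref{sec:final}, we prove the results stated above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Blocks and long Dehn fillings}
\label{sec:blocks}

\subsection{Blocks}

We call a thrice-punctured sphere a \emph{pants}. An essential embedded pants in a hyperbolic $3$-manifold is isotopic to a totally geodesic one \cite{Ad}, and every homeomorphism between totally geodesic pants is isotopic to an isometry.

\begin{defn}[Block]
A \emph{block} is a connected, oriented, complete hyperbolic $3$-manifold of finite volume whose boundary is a nonempty union of totally geodesic pants.
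\end{defn}

Each end of a block is a torus cusp or an annular cusp. Gluing blocks along pants produces another block or a hyperbolic $3$-manifold without boundary, and the pieces keep their geometry.

Fix a disk $D$ with interior points $p_1,p_2$, and let $P=\Int D\setminus\{p_1,p_2\}$.

\begin{defn}[String block]
A \emph{string block} is a block of the form
\[
Q=(\Int D\times[0,1])\setminus(a_1\cup a_2\cup\Lambda),\qquad \partial Q=P\times\{0,1\},
\]
where $a_j$ is an arc from $(p_j,0)$ to $(p_j,1)$ and $\Lambda$ is an unlink in the interior of the ball $D\times[0,1]$.
\end{defn}

A string block has three annular cusps. Each joins a puncture of $P\times\{0\}$ to the same puncture of $P\times\{1\}$. Its torus cusps are the components of $\Lambda$. Gluing $r$ copies of $Q$ end to end, by the identity of $P$, gives a string block $Q^r$, which we call a \emph{stack}. In a diagram, we draw $[0,1]$ horizontally, so that stacking is tangle sum.

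As in \cite{Mi2}, let $\frac1q$ denote the tangle with $q$ vertical half-twists. The sum $\frac11+\frac1{-1}$ is the trivial two-string braid. Add a crossing circle around the vertical twist region $\frac11$, and let $B$ be the complement of the two strands and this circle. Thus $B$ is $P\times[0,1]$ with one curve removed, and this curve is unknotted in $D\times[0,1]$.

\begin{lemma}
\label{lem:B}
$B$ is a string block of volume $2\voct$, where $\voct$ is the volume of a regular ideal octahedron.
\end{lemma}

\begin{proof}
Take the tangle $\frac10$ with its crossing circle, close it up around an axis, and include the axis. The result is the Borromean rings, whose complement has volume $2\voct$. Both the crossing circle and the axis bound twice-punctured disks. By \cite{Ad}, inserting a half-twist at the first disk preserves hyperbolicity and volume, and the second disk is then totally geodesic. Cutting along the second disk gives $B$. The crossing $\frac1{-1}$ only changes how one boundary component is identified with $P$.
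\end{proof}

Our other blocks come from a theorem of Myers. A compact orientable Haken $3$-manifold other than a ball is \emph{excellent} if it is irreducible, $\partial$-irreducible, atoroidal, and anannular.

\begin{thm}\cite[Theorem 1.1]{My}
\label{thm:Myers}
Let $Y$ be a compact, connected, orientable $3$-manifold. Any nonempty compact proper $1$-manifold in $Y$ that meets each sphere of $\partial Y$ at least twice is homotopic, relative to its boundary, to one with excellent exterior.
\end{thm}

\begin{lemma}
\label{lem:excellent}
Let $Y$ be excellent, with boundary a nonempty union of genus two surfaces. If $\mathcal{A}$ is a pants decomposition of $\partial Y$, then $Y\setminus\mathcal{A}$ is a block.
\end{lemma}

\begin{proof}
By Thurston's hyperbolization theorem, the double of $Y$ is hyperbolic, with $\partial Y$ totally geodesic. Then $\mathcal{A}$ is isotopic to a geodesic link, and the complement of a geodesic link is hyperbolic \cite{Ko}. The pants $\partial Y\setminus\mathcal{A}$ are fixed by the doubling involution, so they are totally geodesic in this complement. Cut along them.
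\end{proof}

\begin{defn}[The link complement $J(W,n)$]
\label{def:J}
Let $W$ be a string block. Place a copy $X$ of $B$ and $n$ copies $W_1,\dots,W_n$ of $W$ end to end, and add one half-twist to the two strands. Close up the result around an unknotted axis $h$, as for a braid. The strands form a knot $K_0$. The closed components of the blocks, together with $h$, form an unlink $\Lambda_J$. We set
\[
J=J(W,n)=\mathbb{S}^3\setminus(K_0\cup\Lambda_J).
\]
We call the $W_i$ \emph{sectors}, and we call the crossing circle $x$ of $X$ the \emph{marker}.
\end{defn}

Since $J$ is obtained by gluing $X,W_1,\dots,W_n$ cyclically along pants, it is hyperbolic and
\begin{equation}
\label{eq:volJ}
\vol(J)=2\voct+n\vol(W).
\end{equation}
Since $\Lambda_J$ is an unlink, filling its components along slopes of the form $1/q$ gives a knot complement in $\mathbb{S}^3$.

\subsection{Long Dehn fillings}

We identify a conjugacy class of representations into $\PSL$ with an isomorphism class of flat $\PSL$-bundles. A \emph{deformation} of $J$, or of a block, is a flat bundle close to the one defined by its hyperbolic structure.

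For a deformation of $J$ and a cusp with a chosen basis, let $\pm(u,u')$ be the complex lengths of the two basis elements, chosen near $0$. The \emph{filling coefficient} at this cusp is the real pair $\pm(p,q)$ with $pu+qu'=2\pi i$, or $\infty$ if the cusp remains parabolic. It depends only on the restriction of the bundle to the cusp torus. We use the following form of Thurston's Dehn surgery theorem; see \cite{Th}, \cite{NZ}, and \cite[Appendix B]{BoPo}.

\begin{thm}
\label{thm:Thurston}
The filling coefficients define a homeomorphism from a neighborhood of the complete structure of $J$ onto a neighborhood of $(\infty,\dots,\infty)$. Denote its inverse by $\s\mapsto\chi(\s)$. If each entry of $\s$ is a slope or $\infty$, then $\chi(\s)$ is the holonomy of the hyperbolic structure on the filled manifold $J(\s)$. As $\s\to(\infty,\dots,\infty)$, the manifolds $J(\s)$ converge geometrically to $J$, and their volumes tend to $\vol(J)$ from below.
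\end{thm}

We call $\s$ \emph{long} if it lies in a sufficiently small neighborhood of $(\infty,\dots,\infty)$. This neighborhood may depend on $J$ and on the cutoff $L$. The cores of the filling tori are geodesics, which we simply call \emph{cores}.

For $0<\alpha\le2\pi$, the deformation $\chi(2\pi\s/\alpha)$ belongs to a cone-manifold with angle $\alpha$ along each core. Let $\ell_j(\alpha)$ be the length of the $j$th core in this cone-manifold. The Schl\"afli formula \cite[Chapter 3]{CHK} gives
\begin{equation}
\label{eq:Schlafli}
\vol(J(\s))=\vol(J)-\frac12\int_0^{2\pi}\sum_j\ell_j(\alpha)\,d\alpha .
\end{equation}

We also need a standard consequence of geometric convergence.

\begin{lemma}
\label{lem:geodesics}
Let $G$ be the finite set of closed geodesics of $J$ of length at most $L+1$. If $\s$ is long, then the elements of $G$ are homotopic in $J(\s)$ to distinct closed geodesics of nearly the same lengths, none of which is a power of a core. Every closed geodesic of $J(\s)$ of length at most $L$ is one of these or a power of a core.
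\end{lemma}

\begin{proof}
The metrics of $J(\s)$ converge smoothly to that of $J$ on compact subsets of $J$. Closed geodesics in negative curvature are nondegenerate, so the elements of $G$ persist as distinct nearby closed geodesics.

Fix a Margulis constant smaller than the systole of $J$. For long $\s$, the thin part of $J(\s)$ consists of cusps and of tubes about the cores. A closed geodesic that is not a power of a core therefore meets the thick part. If its length is at most $L$, it lies in a compact subset of $J$ that does not depend on $\s$. By the Arzel\`a--Ascoli theorem, for long $\s$ it is close to an element of $G$, and hence homotopic to it.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Permutations that preserve volume and geodesics}
\label{sec:perm}

In this section, we show that permuting the slopes in a stack just permutes the deformed pieces. First, we note that a deformation can be specified one block at a time.

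\begin{lemma}
\label{lem:glue}
Let $Y$ be obtained by gluing blocks along pants. Choose a deformation of each block. Suppose that on each gluing pants, the two deformations give the same squared traces to the three peripheral curves. Then there is a unique deformation of $Y$ with these restrictions, and it depends continuously on them.
\end{lemma}

\begin{proof}
A representation of $\pi_1(P)$ near the Fuchsian one lifts to $\mathrm{SL}(2,\mathbb{C})$ with peripheral traces near $(2,2,-2)$. These traces are determined by their squares. By Fricke's theorem, they determine the irreducible representation up to conjugacy. Its image has trivial centralizer in $\PSL$. So the two bundles on each gluing pants are related by a unique isomorphism, and this isomorphism varies continuously.
\end{proof}

\begin{prop}
\label{prop:stack}
Suppose that one of the pieces in a decomposition of $J$ into blocks is a stack $Q_1\cup\dots\cup Q_r$ of copies of a string block $Q$. For $\sigma\in S_r$, let $\sigma\s$ be obtained from $\s$ by moving the coefficients on the torus cusps of $Q_i$ to the corresponding cusps of $Q_{\sigma(i)}$. If $\s$ is long, then:
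\begin{enumerate}
\item the restriction of $\chi(\sigma\s)$ to $Q_{\sigma(i)}$ equals that of $\chi(\s)$ to $Q_i$, and the two deformations agree on each block outside the stack;
\item corresponding cores of $J(\s)$ and $J(\sigma\s)$ have the same complex length;
\item $\vol(J(\s))=\vol(J(\sigma\s))$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi$ be a deformation of $J$. The annular cusps of $Q$ join corresponding punctures, so the $r+1$ pants of the stack all have the same squared peripheral traces. As in Lemma \ref{lem:glue}, the restriction of $\chi$ to each of them is uniquely isomorphic to a single flat bundle $\mathcal{E}$ over $P$.

By Lemma \ref{lem:glue}, we can define a deformation $\sigma\chi$ by placing $\chi|_{Q_i}$ on $Q_{\sigma(i)}$ and leaving the other blocks alone. The map $\chi\mapsto\sigma\chi$ is continuous and fixes the complete structure.

\textbf{Claim:} If $\chi$ has filling coefficients $\s$, then $\sigma\chi$ has filling coefficients $\sigma\s$.

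This is clear for torus cusps of the $Q_i$ and for cusps that miss the stack. Every other cusp torus meets the stack in one or more annuli of the form $A_1\cup\dots\cup A_r$. Here the $A_i\subset Q_i$ are copies of a cross-section $A$ of an annular cusp of $Q$.

Choose a point $p$ on the corresponding peripheral circle of $P$, and an arc in $A$ from $(p,0)$ to $(p,1)$. Parallel transport along the copy of this arc in $A_i$ is an automorphism $g_i$ of the fiber $\mathcal{E}_p$. It depends only on $\chi|_{Q_i}$, and it commutes with the holonomy $e$ of the peripheral circle. The bundle over $A_1\cup\dots\cup A_r$, together with its identifications with $\mathcal{E}$ at the two ends, is determined by $e$ and the product $g_r\cdots g_1$.

Since $e$ is close to a parabolic, $e^2\ne1$, and so the centralizer of $e$ in $\PSL$ is abelian. Reordering the $g_i$ therefore does not change their product. Hence $\chi$ and $\sigma\chi$ have isomorphic restrictions to the cusp torus. This proves the claim.

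By Theorem \ref{thm:Thurston}, we now have $\chi(\sigma\s)=\sigma\chi(\s)$ for all real coefficient vectors $\s$ near $(\infty,\dots,\infty)$. This gives (1). The complex length of a core is determined by the filling slope and the holonomy of its cusp torus, which gives (2). The same holds for the cone-manifolds in \eqref{eq:Schlafli}, which gives (3).
\end{proof}

We call the operation $\s\mapsto\sigma\s$ a \emph{stack permutation}. The sectors of $J(W,n)$ form a stack, so $S_n$ acts on coefficient vectors by permuting the sectors. From now on, $\sigma\s$ refers to this action.

\begin{thm}
\label{thm:criterion}
Let $J=J(W,n)$ and $L\ge1$. Suppose that $W$ is a union of smaller blocks, one of which is $Z$, and let $Z_i\subset W_i$ be the copies of $Z$. Let $\s$ be long and let $\sigma\in S_n$. Assume that:
\begin{enumerate}
\item[(a)] every closed geodesic of $J$ of length at most $L+1$ that meets $Z_i$ lies in the interior of $W_i$; and
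\item[(b)] $\sigma\s$ can also be obtained from $\s$ by a sequence of stack permutations that move only blocks contained in $Z_1\cup\dots\cup Z_n$.
\end{enumerate}
Then $J(\s)$ and $J(\sigma\s)$ have the same volume and the same complex length spectrum up to length $L$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:stack}, the volumes agree, and so do the complex lengths of the cores. By Lemma \ref{lem:geodesics}, it remains to find a bijection $f\colon G\to G$ such that the complex length of $\gamma$ under $\chi(\s)$ equals that of $f(\gamma)$ under $\chi(\sigma\s)$.

\textbf{Case 1:} $\gamma$ misses every $Z_i$. Set $f(\gamma)=\gamma$. By (b) and Proposition \ref{prop:stack}, the deformations $\chi(\s)$ and $\chi(\sigma\s)$ agree on every block other than the $Z_i$. By Lemma \ref{lem:glue}, they agree on a connected union of such blocks that contains $\gamma$.

\textbf{Case 2:} $\gamma$ meets some $Z_i$. By (a), $\gamma$ lies in the interior of $W_i$. Let $f(\gamma)$ be its image under the identification $W_i\to W_{\sigma(i)}$. Proposition \ref{prop:stack}, applied to the stack of sectors, shows that the two complex lengths are equal.

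The map $f$ is a bijection, since the same recipe with $\sigma^{-1}$ gives its inverse.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Our constructions}
\label{sec:constr}

Given $n\ge2$ and $L\ge1$, we make two choices of $(W,Z,\s)$. In both, the cusp $K_0$ is unfilled, the marker $x$ has slope $1/q'$, and $q$ and $q'$ are large integers. Every component of $\Lambda_J$ that is not otherwise mentioned has slope $1/q$. In both, the $n!$ vectors $\sigma\s$ are distinct.

\subsection{Pretzel knots}
\label{sec:pretzel}

Let $W=B^{2w+1}$, and let $Z$ be the middle copy of $B$. Give the crossing circle of $Z_i$ the slope $1/(q+i)$. Filling a crossing circle adds vertical twists, and filling $h$ adds single crossings to the tangle sum. So every $J(\sigma\s)$ is a pretzel knot complement.

\begin{prop}
\label{prop:pretzel}
There is an absolute constant $c_0$ such that, for $w=\lceil c_0e^{L/2}\rceil$, conditions \textup{(a)} and \textup{(b)} hold for all $\sigma\in S_n$. In particular, $\vol(W)$ is comparable to $e^{L/2}$.
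\end{prop}

\begin{proof}
The sectors together form a stack of $n(2w+1)$ copies of $B$. Permuting only the copies $Z_1,\dots,Z_n$ in this stack turns $\s$ into $\sigma\s$. This is (b).

For (a), choose disjoint standard neighborhoods of the three annular cusps of $B$, with core curves of the same length on their horospherical boundaries. These fit together to form horocusps about $K_0$ and $h$ in $J$. Choose a smooth function $\phi\colon B\to[0,1]$ that equals $j$ on $P\times\{j\}$ for $j=0,1$ and is constant far out in the torus cusp. In each annular cusp neighborhood, take $\phi$ to be an affine function of the horospherical coordinates, independent of height.

There is a constant $c$, depending only on $B$, such that $\phi$ is locally $c$-Lipschitz outside these neighborhoods and is $c$-Lipschitz on their flat boundaries. Adding integers to the copies of $\phi$ gives a circle-valued function on $J$, which increases by $1$ across each copy of $B$.

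Let $\gamma$ be a closed geodesic of length $\ell$. It is not contained in a horocusp. Cut it into arcs outside the two horocusps and maximal arcs inside them. An inside arc of length $t$ projects to a straight segment of length $2\sinh(t/2)$ on the boundary horosphere, so the variation of $\phi$ along it is at most $2c\sinh(t/2)$. On an outside arc of length $t$, the variation is at most $ct\le2c\sinh(t/2)$. Since $\sinh$ is superadditive on $[0,\infty)$, the total variation along $\gamma$ is at most
\[
2c\sinh(\ell/2)<ce^{\ell/2}.
\]
A path from $Z_i$ to $\partial W_i$ has variation at least $w$. So (a) holds with $c_0=ce^{1/2}$.
\end{proof}

\subsection{Knots in nested handlebodies}
\label{sec:nested}

The factor $e^{L/2}$ above comes from cusps that run through the whole sector. We now separate $Z$ from $\partial W$ by many closed surfaces, in such a way that no cusp meets two of them.

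Let $\bar P$ be a compact pair of pants in the equatorial sphere of $\mathbb{S}^3$. Thicken it to $H^*=\bar P\times[0,1]$, with $\bar P$ at level $\frac12$. Then $H=\mathbb{S}^3\setminus\Int H^*$ is a genus two handlebody. The three curves $\mathcal{C}_0=\partial\bar P\times\{\frac12\}$ form a pants decomposition of $\partial H$, and they bound disjoint disks in $H$. We fix two blocks inside $H$, once and for all.

\emph{The block $E$.} Remove two open balls from the interior of $H$, and join the two new spheres by three arcs. By Theorem \ref{thm:Myers}, we may choose the arcs to have excellent exterior. The balls and the thickened arcs form a genus two handlebody $H'\subset\Int H$. Fix an orientation-preserving homeomorphism $\psi\colon H\to H'$. By Lemma \ref{lem:excellent},
\[
E=(H\setminus\Int H')\setminus(\mathcal{C}_0\cup\psi(\mathcal{C}_0))
\]
is a block. No cusp of $E$ meets both $\partial H$ and $\partial H'$. So the pants in $\partial H$ are at some distance $\delta>0$ from the pants in $\partial H'$.

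\emph{The block $O$.} Choose a ball $\beta\subset\Int H$, and identify $\partial\beta$ with $\partial(D\times[0,1])$. By Theorem \ref{thm:Myers}, there are arcs $a_1,a_2$ in $H\setminus\Int\beta$, with $a_j$ joining $(p_j,0)$ to $(p_j,1)$, whose exterior is excellent. This exterior has two boundary components, each of genus two. Remove from them the pants decomposition formed by $\mathcal{C}_0$, the curve $\partial D\times\{\frac12\}$, and a meridian of each $a_j$. By Lemma \ref{lem:excellent}, the result is a block $O$.

Now let $k=\kappa(n)$, and let $m$ be the least integer greater than $(L+1)/\delta$. Put $H_j=\psi^j(H)$ and $\mathcal{C}_j=\psi^j(\mathcal{C}_0)$. Since $H^*\setminus\mathcal{C}_0\cong P\times[0,1]$, there are curves $x_1,\dots,x_k$ in $\Int H^*$ such that
\[
Z=H^*\setminus(\mathcal{C}_0\cup x_1\cup\dots\cup x_k)
\]
is the stack $B^k$. Define
\[
W=Z\cup E\cup\psi(E)\cup\dots\cup\psi^{m-1}(E)\cup\psi^m(O).
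\]
Consecutive pieces are glued along two pants.

\begin{lemma}
\label{lem:nested}
$W$ is a string block, and $\vol(W)$ is comparable to $L+\kappa(n)$.
\end{lemma}

\begin{proof}
The manifold $W$ is a block, with volume $2k\voct+m\vol(E)+\vol(O)$. It is obtained from the ball $\mathbb{S}^3\setminus\Int\psi^m(\beta)$ by removing the arcs $\psi^m(a_j)$, the equator of the boundary, and the link
\[
\Lambda=x_1\cup\dots\cup x_k\cup\mathcal{C}_0\cup\dots\cup\mathcal{C}_m .
\]
It remains to check that $\Lambda$ is an unlink. The $x_i$ are unknots in disjoint balls. The curves $\mathcal{C}_j$ bound disjoint disks in $H_j$, and these disks miss the $x_i$ and $\mathcal{C}_0,\dots,\mathcal{C}_{j-1}$. So adding $\mathcal{C}_j$ adds three split unknots, and we conclude by induction on $j$.
\end{proof}

Since $k!\ge n$, we can choose $n$ distinct orderings of the slopes $1/(q+1),\dots,1/(q+k)$. Assign the $i$th ordering to the curves $x_1,\dots,x_k$ in $Z_i$. This defines $\s$.

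\begin{prop}
\label{prop:nested}
For these choices, conditions \textup{(a)} and \textup{(b)} hold for all $\sigma\in S_n$.
\end{prop}

\begin{proof}
A path from $Z_i$ to $\partial W_i$ crosses $m$ copies of $E$, so its length is at least $m\delta>L+1$. This is (a). The vectors $\s$ and $\sigma\s$ differ only in the order of the slopes within each $Z_i$, and each $Z_i$ is a stack $B^k$. This is (b).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Commensurability classes of our knot complements}
\label{sec:comm}

Throughout this section, $J$ and $\s$ come from either construction of Section \ref{sec:constr}, and $M_\sigma=J(\sigma\s)$. An \emph{absolute} constant is one that does not depend on $n$, $L$, $q$, $q'$, or $\sigma$. We will play off two facts: the marker has bounded geometry around it, while the cusp of the knot grows with $n$.

\begin{lemma}
\label{lem:packing}
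Given $A,R>0$, there is a number $b$ with the following property. Let $U$ be an embedded horocusp in a hyperbolic $3$-manifold. Let $V$, disjoint from $U$, be either an embedded horocusp or an embedded tube of radius at least $1$ about a closed geodesic. If $\vol(V)\le A$ and $d(U,V)\le R$, then there are at most $b$ shortest arcs from $U$ to $V$.
\end{lemma}

\begin{proof}
Pass to the cover corresponding to $\pi_1(V)$, and let $\hat V$ be the homeomorphic lift of $V$. The preimage of $U$ consists of disjoint embedded horoballs, and distinct shortest arcs lift to arcs from $\hat V$ to distinct horoballs. Each of these horoballs contains a unit ball that lies in the $(R+2)$-neighborhood of $\hat V$. This neighborhood has volume at most $2e^{2R+4}A$. For a tube, this follows from the formula $\pi\ell\sinh^2r$ for the volume at radius $r$.
\end{proof}

For a cusp with meridian $\mu$, let $y$ be the area of a cusp torus divided by the square of the length of $\mu$ on that torus.

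\begin{lemma}
\label{lem:bounds}
There are absolute constants $b,c_1>0$ such that, if $\s$ is long, then:
\begin{enumerate}
\item at most $12b$ isometries of $J$ preserve both of the cusps $K_0$ and $x$;
\item $M_\sigma$ has at most $b$ shortest arcs from a small horocusp to the core of $x$;
\item the cusp of $M_\sigma$ has $y\ge c_1n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a fixed horocusp about $x$ in the interior of $X$. Let $U$ be the horocusp about $K_0$ on whose boundary the meridian has length $\epsilon_0$. The only blocks that meet this cusp are copies of $B$ and $O$. So for a small absolute $\epsilon_0$, the horocusp $U$ is embedded and disjoint from $V$. Measuring inside $X$ gives absolute bounds on $\vol(V)$ and $d(U,V)$.

By geometric convergence, $M_\sigma$ contains a horocusp and a tube of radius at least $1$ about the core of $x$ that satisfy the same bounds, increased by $1$. Lemma \ref{lem:packing} now gives an absolute $b$ that works in both $J$ and $M_\sigma$. This proves (2).

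An isometry as in (1) preserves $U$ and $V$, so it permutes the shortest arcs between them. It is determined by its restriction to the flat torus $\partial U$, and at most $12$ isometries of a flat torus fix a given point. This proves (1).

Finally, each sector contains a copy of $B$ or $O$ that contributes a definite area to $\partial U$. So $y\ge2c_1n$ in $J$, for an absolute $c_1>0$. The value of $y$ in $M_\sigma$ converges to its value in $J$, which proves (3).
\end{proof}

Let $v_0>0$ be a lower bound for the volumes of hyperbolic $3$-orbifolds, and set $d_0=\vol(J)/v_0$, so that $d_0>1$. We now fix the slopes. First choose $q$ so large that $\s$ is long for every $q'\ge q$. As $q'\to\infty$, each $M_\sigma$ converges geometrically to the manifold in which $x$ is left unfilled. So we can choose $q'$ such that
\begin{equation}
\label{eq:marker}
d_0\,\ell(x)<\ell(\gamma)
\end{equation}
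for every $\sigma$ and every primitive closed geodesic $\gamma\subset M_\sigma$ other than the core of $x$. Here $\ell(x)$ is the length of that core.

Recall that $\mathbb{H}^3/\Gamma$ has \emph{no hidden symmetries} if $\Gamma$ is normal in its commensurator in $\PSL$.

\begin{prop}
\label{prop:unique}
If $n>6b/c_1$, then $M_\sigma$ has no hidden symmetries and is the only knot complement in its commensurability class.
\end{prop}

\begin{proof}
Write $M_\sigma=\mathbb{H}^3/\Gamma$, and let $\Delta$ be the commensurator of $\Gamma$. The figure-eight knot is the only knot with arithmetic complement \cite{Re}, and $M_\sigma$ has much larger volume. By Margulis's theorem \cite{Ma}, $\Delta$ is discrete. Hence $[\Delta:\Gamma]\le d_0$.

\textbf{Step 1:} $\Delta$ permutes the lifts of the core of $x$.

Let $\xi\in\Gamma$ represent this core, and let $g\in\Delta$. Then $g\xi^jg^{-1}\in\Gamma$ for some $1\le j\le d_0$. This element has translation length at most $d_0\ell(x)$. By \eqref{eq:marker}, its axis covers the core of $x$.

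\textbf{Step 2:} Short parabolics in $\Delta$ are parallel to the meridian.

In the upper half-space model, normalize so that a meridian is $z\mapsto z+1$. Let $\Delta_\infty$ be the stabilizer of $\infty$ in $\Delta$. Since $\Delta$ is discrete, $\Delta_\infty$ acts by Euclidean isometries. Let $\Pi\subset\Pi_\Delta\subset\mathbb{C}$ be the lattices of translations in $\Gamma$ and in $\Delta$.

By Step 1, $\Pi_\Delta$ permutes the lifts of the core of $x$ that have the greatest Euclidean height, and it does so freely. By Lemma \ref{lem:bounds}(2), these lifts form at most $b$ orbits under $\Pi$. Thus $[\Pi_\Delta:\Pi]\le b$. The lattice $\Pi$ has covolume $y\ge c_1n$, so $\Pi_\Delta$ has covolume greater than $6$.

For $\lambda\in\Pi_\Delta$, the parallelogram spanned by $1$ and $\lambda$ has area $|\operatorname{Im}\lambda|$. Therefore
\begin{equation}
\label{eq:real}
\lambda\in\Pi_\Delta\ \text{ and }\ |\lambda|\le6\quad\Longrightarrow\quad\lambda\in\mathbb{R}.
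\end{equation}
The rotational part of an element of $\Delta_\infty$ sends $1$ to a unit vector of $\Pi_\Delta$, so it is $\pm1$.

\textbf{Step 3:} $\Gamma$ is normal, and is the only knot group of finite index in $\Delta$.

Let $\Gamma'<\Delta$ have finite index, with $\mathbb{H}^3/\Gamma'=\mathbb{S}^3\setminus K'$. We allow $\Gamma'=\Gamma$. Both quotients have one cusp, so $\Delta=\Gamma\Delta_\infty=\Gamma'\Delta_\infty$. Hence $\Gamma$ and $\Gamma'$ have the same orbit of any horoball at $\infty$, and the two maximal cusps lift to the same horoball.

On the boundary of a maximal cusp, every nontrivial translation has length at least $1$. A knot meridian has length at most $6$ there, by the $6$-theorem \cite{Ag,La}. So the meridian $\mu'\in\Pi_\Delta$ of $K'$ satisfies $|\mu'|\le6$, and it is real by \eqref{eq:real}.

Since $\Delta=\Gamma'\Delta_\infty$, every $\Delta$-conjugate of the translation by $\mu'$ is a $\Gamma'$-conjugate of a translation by $\pm\mu'$. A knot group is generated by the conjugates of a meridian. So $\Gamma'$ is the normal closure of $\mu'$ in $\Delta$.

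We claim that $\mu'$ generates $\Pi_\Delta\cap\mathbb{R}$. If not, translation by $\mu'/j$ lies in $\Delta$ for some $j\ge2$. It normalizes $\Gamma'$, and so it induces a symmetry of $\mathbb{S}^3\setminus K'$ of order $j$ that rotates each meridian circle along itself. This symmetry extends to a periodic, orientation-preserving diffeomorphism of $\mathbb{S}^3$ that fixes $K'$ pointwise. As $K'$ is knotted, this contradicts the Smith conjecture, proved in \cite{MB}.

Thus $\Gamma'$ is the normal closure of $\Pi_\Delta\cap\mathbb{R}$ in $\Delta$. The same is true of $\Gamma$, so $\Gamma'=\Gamma$ and $\Gamma$ is normal. Any knot complement commensurable with $M_\sigma$ is, up to orientation, of the form $\mathbb{H}^3/\Gamma'$ with $\Gamma'$ as above. This completes the proof.
\end{proof}

\begin{prop}
\label{prop:distinct}
The manifolds $M_\sigma$, for $\sigma\in S_n$, lie in at least $n!/(12b)$ isometry classes.
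\end{prop}

\begin{proof}
Since $\s$ is long, the cores are shorter than all other primitive closed geodesics. By \eqref{eq:marker}, the core of $x$ is the shortest. So an isometry $M_\sigma\to M_\tau$ restricts to a homeomorphism of $J$ that preserves the cusps $K_0$ and $x$ and carries the slopes $\sigma\s$ to $\tau\s$. By Mostow--Prasad rigidity, this homeomorphism is homotopic to one of the isometries counted in Lemma \ref{lem:bounds}(1). The vectors $\tau\s$ are distinct, so this isometry and $\sigma$ together determine $\tau$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Manifolds with the same volume and initial length spectrum}
\label{sec:final}

\subsection{Knot complements}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a$ be a large absolute integer. Carry out either construction of Section \ref{sec:constr} with $an$ sectors, and choose $q$ and $q'$ as in Section \ref{sec:comm}.

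By Theorem \ref{thm:criterion} and Propositions \ref{prop:pretzel} and \ref{prop:nested}, the knot complements $M_\sigma$ have the same volume and the same complex length spectrum up to length $L$.

The knots differ by reordering the terms of a tangle sum. Two adjacent terms can be exchanged by rotating their sum about the vertical axis and then rotating each term back. So the knots differ by a sequence of Conway mutations.

For $a$ large, we have $an>6b/c_1$ and $(an)!/(12b)\ge n!$. By Proposition \ref{prop:distinct}, we can select $n!$ non-isometric $M_\sigma$. Proposition \ref{prop:unique} shows that they satisfy the third item, and hence also the second.

Next we count geodesics. Let $\pi_P(L)$ be the number of primitive closed geodesics of length less than $L$ in the hyperbolic pants. By the prime geodesic theorem \cite{Iw}, there is $c_2>0$ with $1+\pi_P(L)\ge c_2e^L/L$ for all $L\ge1$. The manifold $J$ contains $an$ disjoint, embedded, totally geodesic pants. By Lemma \ref{lem:geodesics}, their primitive geodesics of length less than $L$ give distinct primitive geodesics of length less than $L$ in $M_\sigma$. Each sector also contributes a short core. This gives at least $ac_2ne^L/L$ primitive geodesics, which is enough when $a\ge1/c_2$.

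Finally, for long $\s$ the common volume lies between $\frac12\vol(J)$ and $\vol(J)$. By \eqref{eq:volJ}, it is comparable to $ne^{L/2}$ in the pretzel construction. In the nested construction it is comparable to $n(L+\kappa(n))$, since $\kappa(n)\le\kappa(an)\le\kappa(n)+a$. We use the construction for which this quantity is smaller.
\end{proof}

\subsection{Closed manifolds}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Start with the $n!$ manifolds $M_\sigma$ just selected, and fill the cusp $K_0$ of each along the same long slope $t$. Theorem \ref{thm:criterion} still applies, and so do the count of geodesics and the volume estimate. It remains to show that the manifolds $M_\sigma(t)$ are pairwise incommensurable when $t$ is long enough.

There are only finitely many arithmetic $3$-manifolds of volume at most $\vol(J)$ \cite{Bo}. So for long $t$, each $M_\sigma(t)$ is non-arithmetic. Also, its new core is shorter than $1/d_0$ times the length of any other primitive closed geodesic in any of these manifolds.

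Suppose that $M_\sigma(t)$ and $M_\tau(t)$ are commensurable. Both cover the quotient of $\mathbb{H}^3$ by the commensurator with degree at most $d_0$. So they have a common cover of degree at most $d_0$ over each. By the comparison of lengths, the two new cores have the same preimage in this cover. Removing that preimage gives a common finite cover of $M_\sigma$ and $M_\tau$. Hence $\sigma=\tau$.
\end{proof}

\subsection{An upper bound}

Millichap asks at the end of \cite{Mi2} whether the number of manifolds with the same volume and the same shortest geodesics can grow faster than factorially. The next proposition shows that it cannot, once the complex lengths agree up to length $1$. We adapt the counting argument of Burger--Gelander--Lubotzky--Mozes \cite{BGLM}. The additional point is that the complex length of a short geodesic determines its tube.

\begin{prop}
\label{prop:upper}
There is a constant $C'$ such that, for $v\ge2$, at most $v^{C'v}$ hyperbolic $3$-manifolds of volume at most $v$ have any given complex length spectrum up to length $1$.
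\end{prop}

\begin{proof}
Fix a Margulis constant $\epsilon<1$. In such a manifold $M$, let $\iota(p)$ be the length of the shortest essential loop at $p$. This function is $2$-Lipschitz. Put $r(p)=\min\{\iota(p),\epsilon\}/100$. Call a set \emph{separated} if its distinct points satisfy $d(p,p')\ge\min\{r(p),r(p')\}$. Let $M'$ be $M$ with the open horocusps of $\{\iota<\epsilon/10\}$ removed.

Each tube of $\{\iota<\epsilon\}$, together with the function $\iota$ on it, is determined by the complex length of its core. In each tube of $\{\iota<\epsilon/2\}$, choose an ordered maximal separated set, by a rule that depends only on this complex length. Extend the union of these sets to a maximal separated set in $M'$. The balls of radius $r(p)$ about its points $p$ cover $M'$. On the flat boundary of each removed horocusp, choose a maximal set of points at mutual distance at least $\epsilon/1000$. Cover the horocusp by the open vertical columns over the disks of radius $\epsilon/1000$ about these points.

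Every member of this cover lifts to a convex set in $\mathbb{H}^3$. The radii are small compared with $\iota$ and with the systoles of the flat tori, so a lift of one member meets at most one lift of another. Hence all nonempty intersections are contractible, and the nerve of the cover is homotopy equivalent to $M$.

Call a member \emph{small} if it is a ball whose center has $\iota<\epsilon/10$, and \emph{large} otherwise. Any member that meets a small ball is centered at one of the points chosen by our rule in the same tube. So the simplices of the nerve that have a small vertex are determined by the given spectrum.

By comparing volumes of balls and areas of disks, there are $O(v)$ large members, and each meets $O(1)$ other large members. Number them, starting with those chosen by our rule in their given order. There are $v^{O(v)}$ simplicial complexes of bounded valence on $O(v)$ numbered vertices. So there are $v^{O(v)}$ possible nerves, and the result follows from Mostow--Prasad rigidity.
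\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
The upper bound in (1) is Proposition \ref{prop:upper}. For the lower bound, apply Theorem \ref{thm:main} with $n=\lfloor v/(Ce^{L/2})\rfloor$. For fixed $L$ and large $v$, we have $\log n!\ge\frac12n\log v$, which gives the claim.

For (2), take $c\le1/(5C)$ and $n=\lfloor cv/L\rfloor$, so that $2\le n\le v$. Then $\kappa(n)\le\log_2v+2\le4L$. The volume in Theorem \ref{thm:main} is therefore at most $5CnL\le v$.
\end{proof}

\subsection{Closing remarks}

When $L\ge\kappa(n)$, our $n!$ knots have volume comparable to $nL$. For smaller $L$, we must pay either for the labels in Section \ref{sec:nested} or for the shortcuts through the cusps in Section \ref{sec:pretzel}. We also do not know how to pass a linear cutoff, even for two manifolds that need not be knot complements.

\begin{question}
Does Theorem \ref{thm:main} hold with $v\le CnL$ for all $n$ and $L$? Are there incommensurable pairs of volume $v\to\infty$ whose length spectra agree up to a length $L$ with $L/v\to\infty$?
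\end{question}

\begin{thebibliography}{99}

\bibitem{Ad} C. Adams, \emph{Thrice-punctured spheres in hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{287} (1985), 645--656.

\bibitem{Ag} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem{BBCW} M. Boileau, S. Boyer, R. Cebanu, and G. Walsh, \emph{Knot commensurability and the Berge conjecture}, Geom. Topol. \textbf{16} (2012), 625--664.

\bibitem{BoPo} M. Boileau and J. Porti, \emph{Geometrization of $3$-orbifolds of cyclic type}, Ast\'erisque \textbf{272} (2001).

\bibitem{Bo} A. Borel, \emph{Commensurability classes and volumes of hyperbolic $3$-manifolds}, Ann. Scuola Norm. Sup. Pisa \textbf{8} (1981), 1--33.

\bibitem{BGLM} M. Burger, T. Gelander, A. Lubotzky, and S. Mozes, \emph{Counting hyperbolic manifolds}, Geom. Funct. Anal. \textbf{12} (2002), 1161--1173.

\bibitem{CHLR} T. Chinburg, E. Hamilton, D. Long, and A. Reid, \emph{Geodesics and commensurability classes of arithmetic hyperbolic $3$-manifolds}, Duke Math. J. \textbf{145} (2008), 25--44.

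\bibitem{CHK} D. Cooper, C. Hodgson, and S. Kerckhoff, \emph{Three-dimensional orbifolds and cone-manifolds}, MSJ Memoirs 5, 2000.

\bibitem{FM} D. Futer and C. Millichap, \emph{Spectrally similar incommensurable $3$-manifolds}, Proc. Lond. Math. Soc. \textbf{115} (2017), 411--447; arXiv:1609.00748.

\bibitem{HMW} N. Hoffman, C. Millichap, and W. Worden, \emph{Symmetries and hidden symmetries of $(\epsilon,d_L)$-twisted knot complements}, arXiv:1909.10571.

\bibitem{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{Ko} S. Kojima, \emph{Deformations of hyperbolic $3$-cone-manifolds}, J. Differential Geom. \textbf{49} (1998), 469--516.

\bibitem{La} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), 243--282.

\bibitem{Ma} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

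\bibitem{Mi1} C. Millichap, \emph{Factorial growth rates for the number of hyperbolic $3$-manifolds of a given volume}, arXiv:1209.1042.

\bibitem{Mi2} C. Millichap, \emph{Mutations and short geodesics in hyperbolic $3$-manifolds}, arXiv:1406.6033.

\bibitem{MB} J. Morgan and H. Bass (eds.), \emph{The Smith conjecture}, Academic Press, 1984.

\bibitem{My} R. Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem{NR} W. Neumann and A. Reid, \emph{Arithmetic of hyperbolic manifolds}, Topology '90, de Gruyter, 1992, 273--310.

\bibitem{NZ} W. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem{Re} A. Reid, \emph{Arithmeticity of knot complements}, J. London Math. Soc. \textbf{43} (1991), 171--184.

\bibitem{RW} A. Reid and G. Walsh, \emph{Commensurability classes of $2$-bridge knot complements}, Algebr. Geom. Topol. \textbf{8} (2008), 1031--1057.

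\bibitem{Ru} D. Ruberman, \emph{Mutation and volumes of knots in $S^3$}, Invent. Math. \textbf{90} (1987), 189--215.

\bibitem{SS} J. Souto and M. Stover, \emph{A Cantor set with hyperbolic complement}, arXiv:1205.4668.

\bibitem{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
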